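\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
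\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}

\title{Quotients of $L$-functions for symplectic groups via non-unique Fourier--Jacobi models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F27, 11F66, 22E50}
\keywords{New Way method, non-unique model, Fourier--Jacobi period, Speh representation}

\begin{document}

\begin{abstract}
Let $T$ be a quadratic form of rank $m$. Let $\pi$ be a cuspidal and $\sigma$ a discrete automorphic representation of symplectic or metaplectic groups of ranks $n\equiv r\pmod m$, and let $\tau$ be cuspidal on $\GL_k$. We compute the Fourier--Jacobi period of index $T$ of $\pi$ against the Eisenstein series induced from $\sigma$ and a Speh representation of length $m$ attached to $\tau$. For all $m,n,r,k$ it unfolds to the period of $(\sigma,\pi)$. The local models of that period are in general not unique, but the integral still represents an explicit quotient of partial $L$-functions. Yan's theorem on the integral of Ginzburg and Soudry is the case $(m,n,r,k)=(2,2,0,2)$. The case $n=0$ is a formula of Casselman--Shalika--Shahidi type which requires no genericity. As an application, a non-zero period bounds the poles of $L^S(s,\pi\times\tau)$ in terms of $\sigma$.
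\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral of automorphic forms is usually shown to be Eulerian by unfolding it to a model which is unique at every place. Piatetski-Shapiro and Rallis \cite{PSR} discovered that uniqueness can sometimes be dispensed with. Their New Way integral for the standard $L$-function of $\Sp_{2n}$ unfolds to a Fourier coefficient along the Siegel radical, and all local functionals of that type give the same unramified factor. Starting from the generalized doubling method \cite{CFGK}, Ginzburg and Soudry \cite{GS} found a similar integral for $\Sp_4\times\GL_2$ and conjectured that it represents the tensor product $L$-function. This conjecture is the main theorem of Yan \cite{Yan}, which Jin and Yan \cite{JY} extended to $\Sp_{2n}\times\GL_k$ with $n$ even.

In these works the Eisenstein series is induced from a Siegel parabolic subgroup. For unique models there is a much larger family, in which the inducing data contain a second automorphic representation $\sigma$. It comprises the Fourier--Jacobi integrals of Ginzburg, Jiang, Rallis and Soudry \cite{GJRS}, and at one extreme the Whittaker coefficients of Eisenstein series on which Shahidi's method \cite{Sh} rests. We show that this entire family persists when the scalar index of the Fourier--Jacobi coefficient is replaced by a symmetric matrix of any size, although multiplicity one is then lost.

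Let $F$ be a number field with adeles $\A$, fix a non-trivial character $\psi$ of $F\backslash\A$, and let $T$ be a non-degenerate quadratic form of rank $m\ge1$. We regard all representations of symplectic groups as representations of their metaplectic double covers. The parity $e$ of such a representation is $1$ if it is genuine and $0$ otherwise. Let $\pi$ be an irreducible cuspidal representation of $\Mp_{2n}(\A)$ and $\sigma$ an irreducible square-integrable automorphic representation of $\Mp_{2r}(\A)$, where $n,r\ge0$ and
\begin{equation}\label{compat}
n\equiv r\pmod m,\qquad e(\pi)+e(\sigma)\equiv m\pmod 2 .
\end{equation}
Let $G$ be the smaller of $\Sp_{2n}$ and $\Sp_{2r}$. In the larger one, let $U$ be the unipotent radical of a parabolic subgroup with Levi part $\GL_m^{|n-r|/m}\times G$. There are theta series $\theta^\Phi$ of index $T$ on $U\rtimes G$, and \eqref{compat} is just the condition needed to define the period
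\begin{equation}\label{period}
\cP_T(\phi,\varphi,\Phi)=\int_{[U\rtimes G]}\phi(j)\varphi(j)\theta^\Phi(j)\,dj,\qquad \phi\in\sigma,\ \varphi\in\pi .
\end{equation}

Let $\tau$ be an irreducible unitary cuspidal representation of $\GL_k(\A)$. Let $\chi$ be the discriminant character of the even-dimensional form $T\oplus\langle1\rangle^{e(\pi)+e(\sigma)}$, and let $\gamma$ be the Weil factor. We form the Eisenstein series $E(f_s)$ on $\Mp_{2(r+km)}(\A)$ attached to a smooth holomorphic section $f_s$ of
\begin{equation}\label{induced}
I(s)=\Ind\bigl(\gamma^{e(\sigma)}\Delta(\tau\otimes\chi,m)|\det|^s\otimes\sigma\bigr),
\end{equation}
where $\Delta(\tau\otimes\chi,m)$ is the generalized Speh representation of $\GL_{km}(\A)$. The pair $(I(s),\pi)$ again satisfies \eqref{compat}, and our integral is
\[
\cZ(f_s,\varphi,\Phi)=\cP_T(E(f_s),\varphi,\Phi).
\]

\subsection{Statement of the main theorem}
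Put $\rho_i=\wedge^2$ for even $i$ and $\rho_i=\mathrm{Sym}^2$ for odd $i$. At an unramified place define
\begin{equation}\label{normalizing}
d_v(s)=L\bigl(s+\tfrac{m+1}2,\sigma_v\times(\tau_v\otimes\chi_v)\bigr)\prod_{p=1}^mL(2s+p,\tau_v,\rho_{p+e(\pi)}).
\end{equation}
Let $S$ be a finite set of places, containing those above $2$ and $\infty$, outside which $T$ is unimodular and $\psi,\pi,\sigma,\tau$ are unramified. Write $d^S(s)=\prod_{v\notin S}d_v(s)$.

\begin{theorem}\label{main}
For all $m,k\ge1$ and $n,r\ge0$ as above, and all data unramified outside $S$,
\begin{equation}\label{mainformula}
\cZ(f_s,\varphi,\Phi)=\frac{L^S(s+\frac12,\pi\times\tau)}{d^S(s)}\;\cZ_S(f_s,\varphi,\Phi).
\end{equation}
Here $\cZ_S$ is the meromorphic continuation of the integral \eqref{unfolded}, taken over $F_S=\prod_{v\in S}F_v$ in place of $\A$.

Suppose that the period \eqref{period} is non-zero for some data unramified outside $S$. Then for every $s_0\in\mathbb C$ there are $f_s,\varphi,\Phi$ for which $\cZ_S$ is holomorphic and non-zero at $s_0$. If $n\le r+km$, then $\varphi$ may be any prescribed non-zero vector unramified outside $S$.
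\end{theorem}

If \eqref{period} does not vanish identically, the hypothesis of the second part holds for all large $S$. If it does, then $\cZ$ vanishes identically too. We single out three cases.

\begin{enumerate}
\item \emph{The case $r=0$, $m=n$.} The period is the $T$-th Fourier coefficient of $\pi$, which is non-zero for some $T$ by Li \cite{Li1}. For $n=k=2$ and $e(\pi)=0$, Theorem~\ref{main} is the main theorem of \cite{Yan}, up to rescaling $T$. For $n$ even and $e(\pi)=0$, the integrals are those of \cite{PSR,JY}.
\item \emph{The case $m=1$.} The models are unique, and the integrals are those of \cite{GRS,GJRS}.
\item \emph{The case $n=0$.} Now $\cZ$ is a Fourier coefficient of $E(f_s)$, and the numerator in \eqref{mainformula} is $L^S(s+\frac12,\tau)$ or $1$. For $m=1$ one recovers Shahidi's identity, which comes from the formulas of \cite{CS,BFH} and needs $\sigma$ to be generic. For $m=r$, Li's theorem shows that the identity is non-trivial for \emph{every} cuspidal $\sigma$ and a suitable $T$.
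\end{enumerate}
For $k=1$ and $n=r+m$, integrals of this shape for holomorphic Siegel and Jacobi forms go back to Shintani; see Murase and Sugano \cite{MS1}. For $r\le n$ the theorem agrees with the expectation in \cite{GS} that each model of $\pi$ should lead to an Eulerian integral. For $r>n$ the Fourier coefficient is taken on $\sigma$ instead of $\pi$.

\begin{remark}
In \cite[\S4.1]{Yan} the spherical section is multiplied by $d_v(s)$ and also by a quotient of two normalizing factors. Theorem~\ref{unram} shows that this second factor should be omitted. The discrepancy arises in \cite[\S4.3]{Yan}, where spherical functions in the models of the Speh representations are treated as characters on certain Levi blocks. No result of \cite{Yan} or \cite{JY} is used below. Like those papers, we treat partial $L$-functions only and do not identify $L$-factors at the places in $S$.
\end{remark}

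\subsection{Method of proof}
The first step, Theorem~\ref{unfold}, unfolds $\cZ$ to an integral of the period of $(\sigma,\pi)$. When $m>1$ there can be infinitely many orbits. We treat them together, using the cuspidality of $\pi$ and a rank inequality which expresses the smallness of the Speh representation.

The second step, Theorem~\ref{unram}, evaluates the unramified integral for an arbitrary local functional of moderate growth. Allowing a general $\sigma$ is what makes this computation short. An unramified Speh representation is induced from $k$ characters of $\GL_m$, so $I(s)$ is obtained from $\sigma$ by $k$ successive inductions, and the local integral is a composite of $k$ integrals with $k=1$. For $k=1$ all relative positions of $n$ and $r$ are handled by one identity for spherical matrix coefficients of the Weil representation (Lemma~\ref{key}). The generalized doubling integral is not needed.

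The Euler product then follows by the limiting argument of \cite{PSR}.

\subsection{Applications}
In both statements we assume that \eqref{period} is non-zero for some data unramified outside $S$. The first extends the relation between poles and periods in \cite{Yan}.

\begin{theorem}\label{app1}
If $L^S(s,\pi\times\tau)$ has a pole at $s_0+\frac12$, then there are $f_s,\varphi,\Phi$ such that
\[
\cP_T\bigl(\mathrm{Res}_{s=s_0}\,d^S(s)E(f_s),\varphi,\Phi\bigr)\ne0 .
\]
\end{theorem}

The second says that the poles attached to $\pi$ lie at most $m/2$ to the right of those attached to $\sigma$, however large $|n-r|$ may be.

\begin{theorem}\label{app2}
Let $\sigma$ be cuspidal and let $x\ge\frac12$. Suppose that the Eisenstein series on $\Mp_{2(r+k)}(\A)$ induced from $\gamma^{e(\sigma)}(\tau\otimes\chi)|\det|^z\otimes\sigma$ are holomorphic for $\re z>x$. Then $L^S(s,\pi\times\tau)$ is holomorphic for $\re s>x+\frac m2$.
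\end{theorem}

For $r=0$, $m=n$ and $k=x=1$ this gives the half-plane of holomorphy found by Kudla and Rallis \cite{KR}.

\subsection{Structure of the paper}
Section~\ref{prelim} sets up the groups and representations. Section~\ref{global} contains the unfolding and Section~\ref{local} the unramified computation. The places in $S$ are treated in Section~\ref{ramified}, and the theorems above are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $[G]=G(F)\backslash G(\A)$. Automorphic forms are smooth, and induction is normalized. Unipotent subgroups, rational points and hyperspecial maximal compact subgroups $\bK$ are lifted to the double covers in the usual way. All our integrands descend to the linear groups, so we suppress the covers from the notation. Unipotent quotients $[U]$ have volume one, as do groups of integral points outside $S$. The symbol $\|\cdot\|$ denotes a height or a local norm. The letter $c$ denotes a positive constant, independent of $s$, which may change from one occurrence to the next.

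For vectors $w,w'$ of a symplectic space $W$, let $ww'\in\mathfrak{sp}(W)$ be the map $x\mapsto\langle w',x\rangle w+\langle w,x\rangle w'$. The stabilizer of an isotropic subspace $Y$ is denoted by $P_Y$. Its unipotent radical $N_Y$ has Lie algebra $Y\cdot Y^\perp$. We regard $T$ as a symmetric bilinear form on $V=F^m$, and $\HH$ is the hyperbolic plane.

\subsection{The Weil representation and Fourier--Jacobi data}\label{FJ}
For a quadratic space $Q$, let $\omega_{Q,W}$ be the Weil representation of $\mathrm{Heis}(Q\otimes W)\rtimes\Mp(W)$ on a space $\cS_{Q,W}$. If $W=Y\oplus W'\oplus Y^*$ with $Y,Y^*$ isotropic and in duality, then $\cS_{Q,W}$ consists of the Schwartz functions $\Hom(Y,Q)\to\cS_{Q,W'}$. In this mixed model
\begin{equation}\label{mixed}
\begin{aligned}
\omega(gh)\Phi(x)&=\mu_Q(g)|\det g|^{\dim Q/2}\,\omega_{Q,W'}(h)\Phi(xg),&&g\in\GL(Y),\ h\in\Sp(W'),\\
\omega(u)\Phi(x)&=\omega_{Q,W'}(x_*u)\Phi(x),&&u\in N_Y,\\
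\omega(q\otimes y)\Phi(x)&=\psi(Q(q,xy))\Phi(x),&&q\in Q,\ y\in Y,
\end{aligned}
\end{equation}
while $Q\otimes Y^*$ acts by translations and $Q\otimes W'$ acts on the values. The homomorphism $x_*:N_Y\to\mathrm{Heis}(Q\otimes W')$ is given on Lie algebras by $yw\mapsto xy\otimes w$ and $yy'\mapsto Q(xy,xy')$. The unitary character $\mu_Q$ of the cover of $\GL(Y)$ is multiplicative in $Q$. For even $\dim Q$ it is the discriminant character composed with $\det$. We put $\gamma=\mu_{\langle1\rangle}$, so that
\begin{equation}\label{chi}
\chi\circ\det=\gamma^{e(\pi)+e(\sigma)}\mu_T .
\end{equation}

Suppose that $Y=B_1\oplus\dots\oplus B_b$, where each $B_i$ is a copy of $V$. Let $U(B_1,\dots,B_b)$ be the unipotent radical of the stabilizer of the flag $B_1\subset B_1\oplus B_2\subset\cdots\subset Y$. An element $u$ of this group has blocks $u_{i,i+1}\in\Hom(B_{i+1},B_i)=\mathrm{End}(V)$, and it has a projection $\bar u$ to $N_{B_b}\subset\Sp(B_b\oplus W'\oplus B_b^*)$. The formula
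\[
\nu(uh)=\psi\Bigl(\sum_{i<b}\tr u_{i,i+1}\Bigr)\,\omega_{T,W'}\bigl((\mathrm{id}_*\bar u)\,h\bigr)
\]
defines a representation of $U(B_1,\dots,B_b)\rtimes\Mp(W')$. For $b=0$ it is $\omega_{T,W}$. The theta series $\theta^\Phi(j)$ is the value of the theta functional on $\nu(j)\Phi$. In \eqref{period}, the form on the smaller group is extended trivially across $U$.

\subsection{A tower of symplectic groups}
Put $a=k+(r-n)/m$, an integer of either sign. For $\min(0,a)\le i\le\max(k,a)$ fix symplectic spaces $W_i$ with
\[
W_{i-1}=V_i\oplus W_i\oplus V_i^*,\qquad \dim W_k=2r .
\]
Here $V_i$ and $V_i^*$ are isotropic copies of $V$, with $\langle x,y\rangle=T(x,y)$ for $x\in V_i^*$, $y\in V_i$. Put $G_i=\Sp(W_i)$. Then $\sigma$ lives on $G_k$, the representation $\pi$ on $G_a$, and the Eisenstein series on $G_0$. We set
\[
X=V_1^*\oplus\dots\oplus V_k^*,\qquad X^*=V_1\oplus\dots\oplus V_k,\qquad P=P_X\subset G_0,
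\]
and we induce from $P$ in \eqref{induced}. For $h\in N_X\,g\,G_k\bK$ with $g\in\GL(X)$, put $\delta(h)=|\det g|$.

The Fourier--Jacobi subgroup for the pair $(G_i,G_a)$ is
\[
J_i=\begin{cases}U(V_{i+1},\dots,V_a)\rtimes G_a\subset G_i,&i\le a,\\
U(V_i^*,V_{i-1}^*,\dots,V_{a+1}^*)\rtimes G_i\subset G_a,&i\ge a.\end{cases}
\]
It maps to both $G_i$ and $G_a$, by inclusion or by projection, and functions on these groups are pulled back accordingly. Let $\nu_i$ be its representation from \S\ref{FJ}. Thus $\cZ$ is an integral over $[J_0]$, and \eqref{period} is an integral over $[J_k]$.

\subsection{Generalized Speh representations}\label{speh}
Let $\Delta=\Delta(\tau\otimes\chi,m)$, realized on $\GL(X)$. Let $N_\Delta\subset\GL(X)$ be the unipotent radical attached to the flag $V_k^*\subset V_k^*\oplus V_{k-1}^*\subset\cdots$. Define $\psi_\Delta(u)$ by applying $\psi$ to the sum of the traces of the blocks $V_i^*\to V_{i+1}^*$ of $u$. We use the following facts from \cite[Claim 9, Theorem 13]{CFGK} and \cite[\S\S2, 3.1]{CFGoK}.
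\begin{enumerate}
\item The Fourier coefficient $\cW$ along $(N_\Delta,\psi_\Delta)$ is non-zero on $\Delta$.
\item If $(\tau\otimes\chi)_v$ is induced from unramified characters $\eta_1,\dots,\eta_k$, then $\Delta_v=\Ind(\eta_1\circ\det\otimes\dots\otimes\eta_k\circ\det)$. Its space of $(N_\Delta,\psi_\Delta)$-equivariant functionals is one-dimensional.
\item Induce from the parabolic subgroup opposite to $N_\Delta$, with $\eta_i$ on $\GL(V_i^*)$, and put $t_i=\eta_i(\varpi)$. The Jacquet integral over $N_\Delta(F_v)$ against $\psi_\Delta^{-1}$ converges absolutely when all $|t_i/t_{i+1}|$ are small. It extends holomorphically to all $t\in(\mathbb C^\times)^k$.
\end{enumerate}
Applying $\cW$ to the values of a section $f_s$ gives a $\sigma$-valued function $f_{\cW,s}$ on $G_0(\A)$.

\begin{lemma}\label{small}
Let $C\subset\GL(X)$ be a unipotent $F$-subgroup with Lie algebra $\mathfrak c$, and let $\exp x\mapsto\psi(\tr A_0x)$ be a character of $[C]$. Suppose that the corresponding Fourier coefficient is non-zero on $\Delta$. Then over some completion of $F$ there is an $A\in A_0+\mathfrak c^\perp$ with $\dim\ker A^i\ge im$ for $1\le i\le k$.
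\end{lemma}

\begin{proof}
At an unramified place, $\Delta_v$ has a non-zero equivariant functional. It is induced from a character of a parabolic subgroup of type $(m^k)$. By \cite[Theorems 6.9, 6.15]{BZ}, some orbit of $C(F_v)$ on the flag variety carries an equivariant distribution. Hence the character is trivial on $C\cap P'$ for some parabolic $P'$ of that type. This means $A_0\in(\mathfrak c\cap\mathfrak p')^\perp=\mathfrak c^\perp+\mathfrak n'$, where $\mathfrak n'$ is the nilradical of $\mathfrak p'$. Every element of $\mathfrak n'$ satisfies the stated inequalities.
\end{proof}

\subsection{Eisenstein series and $L$-functions}\label{eis}
The series $E(f_s)$ converges absolutely for $\re s\gg0$. It extends to a meromorphic family of continuous maps from smooth sections to functions of uniform moderate growth; see \cite{MW2}, and \cite{Lap,Wa} for the passage from $\bK$-finite to smooth sections. Since $\varphi$ is rapidly decreasing, $\cZ$ is a meromorphic family of continuous trilinear forms.

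Let $\Pi$ be a local representation of parity $e$ with a one-dimensional space of $\bK$-fixed vectors. The spherical Hecke algebra acts on this line as it does in a representation induced from $\gamma^e\varrho$ on the Siegel parabolic, with $\varrho$ unramified. We put
\[
L(s,\Pi\times\tau)=L(s,\varrho\times\tau)L(s,\varrho^\vee\times\tau)L(s,\tau)^{1-e}.
\]
The partial $L$-functions in \eqref{mainformula} are meromorphic on $\mathbb C$ by \cite{La,Gao}.

\section{The global integral and its unfolding}\label{global}

\subsection{The unfolded integral}
When $a<k$, put
\[
Y_i=V_i^*\oplus\dots\oplus V_k^*\quad(a<i\le k+1),\qquad Y=Y_{a+1}\subset W_a,\qquad Z=V_{a+1}^*\oplus\dots\oplus V_0^* .
\]
Thus $Z=0$ and $Y\subset X$ if $a\ge0$, while $Y=X\oplus Z$ if $a<0$. The group $N_Y$ is taken inside $G_a$. Let $\xi^0:Y\to V_{a+1}^*=V$ be the projection. We define a map $\ev$ from the space of $\nu_0$ onto the space of $\nu_k$. It is the identity if $a\ge k$. If $a<k$, it is evaluation at $\xi^0|_{X\cap Y}$ in the mixed model attached to $X\cap Y$.

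Let $R=N_\Delta\cdot(J_0\cap J_1\cap\dots\cap J_k)$. With $N'=J_0\cap\GL(Z)$, we have
\[
R=N_\Delta\times J_k\quad(a\ge k),\qquad R=N_\Delta N'N_YG_k\quad(a<k).
\]
Formulas \eqref{mixed} show that the integrand below is left invariant under $R(\A)$.

\begin{theorem}\label{unfold}
For $\re s\gg0$, the integral $\cZ(f_s,\varphi,\Phi)$ equals the absolutely convergent integral
\begin{equation}\label{unfolded}
\int_{R(\A)\backslash J_0(\A)}\cP_T\bigl(f_{\cW,s}(j),\ \pi(j)\varphi,\ \ev\nu_0(j)\Phi\bigr)\,dj .
\end{equation}
\end{theorem}

We carry out the rearrangements first and justify them in \S\ref{convergence}.

\subsection{The case $a\ge0$}\label{casepos}
Write $J=J_0=U\rtimes G_a$. For $X'=\epsilon^{-1}X$ with $\epsilon\in G_0(F)$, let $f_{X'}(h)=f_s(\epsilon h)$ be the corresponding term of the Eisenstein series. Then $\cZ$ is the sum, over the $J(F)$-orbits of such subspaces, of
\begin{equation}\label{orbit}
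\int_{J_{X'}(F)\backslash J(\A)}f_{X'}(j)\varphi(j)\theta^\Phi(j)\,dj,\qquad J_{X'}=J\cap P_{X'} .
\end{equation}
By the Bruhat decomposition, every orbit contains a subspace
\[
X'=X_1^+\oplus\dots\oplus X_a^+\oplus X_0\oplus X_a^-\oplus\dots\oplus X_1^-,\qquad X_i^+\subset V_i,\quad X_0\subset W_a,\quad X_i^-\subset V_i^* .
\]
We view $X_i^\pm$ as subspaces of $V$. Isotropy gives $T(X_i^+,X_i^-)=0$, and we have $J_{X'}=(U\cap P_{X'})\rtimes P_{X_0}$.

\subsubsection{Expansion of the theta series}
In the mixed model for $X_0$ we have $\theta^\Phi=\sum\theta_{\xi_1}$, where $\xi_1$ runs over $\Hom(X_0,V)(F)$. Let $C$ be the group of those $u\in U\cap P_{X'}$ which act trivially on $X'^\perp/X'$ and whose image in $V\otimes W_a$ lies in $V\otimes X_0$. It is normal in $J_{X'}$, and $\theta_{\xi_1}$ transforms under $C(\A)$ by a character $\psi_{\xi_1}$. In the term indexed by $\xi_1$ we may therefore replace $f_{X'}$ by
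\[
f_{\xi_1}(j)=\int_{[C]}f_{X'}(uj)\psi_{\xi_1}(u)\,du .
\]
This vanishes unless $\psi_{\xi_1}$ is trivial on $C\cap N_{X'}$. On the root spaces $V_i\cdot V_{i+1}^*$ ($i<a$) and $V_a\cdot V_a$, the character is $yy'\mapsto\psi(T(y,y'))$. On $V_a\cdot X_0$ it is $yx\mapsto\psi(T(y,\xi_1x))$. Intersecting these spaces with $X'\cdot X'^\perp$ gives, for $a\ge1$, the necessary conditions
\begin{equation}\label{chain}
X_1^+\subset\dots\subset X_a^+\subset X_a^-\subset\dots\subset X_1^-,\qquad \xi_1(X_0)\subset X_a^- .
\end{equation}

The group $U\cap P_{X'}$ acts on the indices $\xi_1$ through the translations by $\Hom(X_0,X_a^+)$. So we may choose orbit representatives with
\begin{equation}\label{transverse}
\xi_1(X_0)\cap X_a^+=0 .
\end{equation}
The stabilizer of such a $\xi_1$ is the semidirect product of its intersections with $U$ and with $G_a$. Its image in $\GL(X')$ is $\bar C\rtimes\mathrm{Stab}_{\GL(X_0)}(\xi_1)$. Here $\bar C$, the image of $C$, is the unipotent radical attached to the flag with successive quotients
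\[
X_1^+,\ \dots,\ X_{a-1}^+,\ X_a^+\oplus X_0,\ X_a^-,\ \dots,\ X_1^- .
\]

\subsubsection{Further Fourier expansions}\label{expansions}
Put $K_0=X_0$ and $K_1=\ker\xi_1$. If $0\ne K_1\ne K_0$, expand $f_{\xi_1}$ along the abelian subgroup $\Hom(K_0/K_1,K_1)$ of $\GL(X_0)$. The terms are indexed by maps $\xi_2:K_1\to K_0/K_1$. Put $K_2=\ker\xi_2$ and continue in the same way. We obtain sequences $\xi=(\xi_1,\dots,\xi_p)$ with
\[
\xi_{i+1}:K_i\to K_{i-1}/K_i,\qquad K_{i+1}=\ker\xi_{i+1},
\]
and we stop as soon as $K_p=0$ or $\xi_p=0$. Each quotient $K_{i-1}/K_i$ embeds in $V$. Let $J_\xi$ be the stabilizer of $(X',\xi)$. Then \eqref{orbit} is a sum, over orbits of sequences, of the integrals
\begin{equation}\label{term}
\int_{J_\xi(F)\backslash J(\A)}f_\xi(j)\varphi(j)\theta_{\xi_1}(j)\,dj .
\end{equation}

\subsubsection{Terms removed by cuspidality}\label{cusp}
Suppose that $\xi_p=0$ and $K=K_{p-1}\ne0$. The subgroup $N_K\subset G_a$ is generated by $\Hom(X_0/K,K)$ and a subgroup of $N_{X_0}\subset N_{X'}$. Every $\xi_i$ kills $K$, so $f_\xi$ and $\theta_{\xi_1}$ are left invariant under $N_K(\A)$. Integrate first over the adelic quotient of the normal subgroup $(U\cap J_\xi)\rtimes N_K$ of $J_\xi$. This produces the constant term of $\varphi$ along $N_K$, so \eqref{term} is zero.

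\subsubsection{Terms removed by the Speh representation}\label{rank}
Suppose that $K_p=0$, which includes the case $X_0=0$. Split the flag of the $K_i$ and order the summands of $X'$ as
\[
X_1^+,\dots,X_a^+,\ K_{p-1},\ K_{p-2}/K_{p-1},\dots,K_0/K_1,\ X_a^-,\dots,X_1^- .
\]
Then $f_\xi$ is a Fourier coefficient of a form in $\Delta$. The Lie algebra of the group of integration consists of all blocks from a later summand to an earlier one, except $\Hom(X_0,X_a^+)$. Up to signs, the non-zero blocks of the matrix $A_0$ defining the character are the inclusions
\[
X_i^+\to X_{i+1}^+,\qquad X_a^+\to X_a^-,\qquad X_{i+1}^-\to X_i^-
\]
from \eqref{chain}, together with the injections induced by the $\xi_i$. (The block $\xi_1$ is absent if $a=0$.)

Assume $f_\xi\ne0$ and take $A$ as in Lemma~\ref{small}. Each block of $A$ from an earlier summand to a later one agrees with that of $A_0$, except possibly $X_a^+\to X_0$. We claim that
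\begin{equation}\label{inj}
\text{a vector $x\in\ker A$ whose last component vanishes is zero.}
\end{equation}
Read the equation $Ax=0$ backwards from its last component. First the components of $x$ in $X_2^-,\dots,X_a^-$ vanish. Next, by \eqref{transverse}, so do those in $X_a^+$ and $K_0/K_1$. The uncontrolled block now plays no role, and the remaining components vanish one after another because the blocks of $A_0$ are injective. This proves \eqref{inj}.

Let $i\le a$, and suppose that the last $i$ components of $x$ vanish. Then the last $i-1$ components of $Ax$ vanish. By induction and \eqref{inj}, $\ker A^i$ embeds in the sum of the last $i$ summands. These have dimension at most $m$ each, so Lemma~\ref{small} forces $X_i^-=V$ for $i\le\min(a,k)$.

If $a\ge k$, it follows that $X'=X$. If $a<k$, it follows that all $X_i^+$ vanish and $\dim X_0=(k-a)m$, so we may take $X'=X$ and $X_0=Y$. In that case the embedding of $\ker A^i$ holds for every $i$, and so each $K_{i-1}/K_i$ has dimension $m$. Such sequences $\xi$ form a single $\GL(Y)(F)$-orbit. We choose the one with $\xi_1=\xi^0$ for which the character is $\psi_\Delta$.

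In both cases exactly one term \eqref{term} remains, and $J_\xi=R$. Integrating it over $[R]$ gives \eqref{unfolded}.

\subsection{The case $a<0$}\label{caseneg}
Now $J_0$ projects onto $G_0$, so the Eisenstein series gives a single orbit. The terms of $\theta^\Phi$ in the mixed model for $X$ are permuted simply transitively by $\Hom(X,V_{a+1}^*)(F)$. Let $\theta_0$ be the term with index $0$, and for $a<i\le0$ put
\[
J^{(i)}=N_Y\rtimes\Bigl(G_k\times\bigl((\GL(X)\times N')\ltimes\Hom(X,Z\cap Y_{i+1})\bigr)\Bigr).
\]
Then $\cZ$ is the integral of $f_s\varphi\theta_0$ over $J^{(a+1)}(F)\backslash J_0(\A)$.

For $i=a+1,\dots,0$ in turn, we expand $\varphi$, or its current Fourier coefficient, along $\Hom(V_i^*,Y_{i+1})$. The characters are indexed by maps $Y_{i+1}\to V$. If $i<0$, integration over $\Hom(V_i^*,Z\cap Y_{i+1})\subset N'$ forces the restriction of the index to $Z\cap Y_{i+1}$ to be the projection onto $V_{i+1}^*$, up to a fixed sign. The group $\Hom(X,V_{i+1}^*)(F)$ permutes such indices simply transitively. We keep the one which vanishes on $X$ and replace $J^{(i)}$ by $J^{(i+1)}$.

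At $i=0$ the index is an arbitrary map $\xi_1:X\to V$. We then expand $f_s$ as in \S\ref{expansions}, with $K_0=X$. Suppose that $\xi_p=0$ and $K=K_{p-1}\ne0$. The group $N_K\subset G_a$ is generated by $N_K\cap N_Y$, $\Hom(X/K,K)$ and $\Hom(Z,K)$. The first two leave $f_\xi\theta_0$ invariant, and $\varphi$ has been integrated over the third against the trivial character. So the term vanishes by cuspidality. If $K_p=0$, the argument of \S\ref{rank} for $a=0$ leaves one orbit, with stabilizer $R$. The integrations over $[R]$ and $[\Hom(Z,X)]$ combine to an integration over $[J_k]$, and we again obtain \eqref{unfolded}.

\subsection{Convergence}\label{convergence}
Let $a\ge0$ and fix $X'=\epsilon^{-1}X$. Integration by parts, together with invariance under an open compact subgroup, shows that $f_\xi(j)\theta_{\xi_1}(j)$ decays faster than any given power of the height of $\xi_i$. The cost is a power of $\|j\|$ and of the heights of $\xi_1,\dots,\xi_{i-1}$. Choosing the rates of decay from the last index to the first, we obtain at every stage
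\[
\sum_\xi|f_\xi(j)\theta_{\xi_1}(j)|\ll\|j\|^c\,\delta(\epsilon j)^{\re s}.
\]
A coset in $J_{X'}(F)\backslash J(F)$ which corresponds to a subspace of height $H$ has a representative $\epsilon'$ with $\|\epsilon'\|\ll H^c$. Moreover $\delta(\epsilon\epsilon'j)\ll H^{-1}\|j\|^c$. The number of subspaces of height at most $H$ grows polynomially. So for large $\re s$ the sum over these cosets has moderate growth, and it is integrable against $|\varphi|$ on $[J]$. The bound on $\re s$ may depend on the orbit. This is harmless, since \eqref{orbit} is holomorphic wherever the Eisenstein series converges absolutely.

Let $a<0$. Apart from compact variables we integrate over elements $yx$, where $y\in[\GL(X)\times G_k]$ and $x$ consists of those rows $x_i\in\Hom(X,V_i^*)(\A)$, $a<i\le0$, which have been unfolded. The integrand decays rapidly in $x_{a+1}$ because $\Phi$ does. It decays rapidly in each later row $x_i$ by integration by parts along $\Hom(V_{i-1}^*,X)$. This costs a power of the heights of the earlier rows, uniformly in $y$. The sums over $\xi$, and the growth of $f_s$ and $\theta_0$, contribute at most $\|y\|^c\delta(y)^{\re s}$.

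It remains to bound a cusp form $\varphi'$ at points $uy$. Here $u$ lies in the unipotent radical of a parabolic subgroup of $G_a$ whose Levi part has $\GL(X)\times G_k$ as a direct factor. Rapid decrease gives $|\varphi'(ut)|\ll|\lambda(t)|^{-1}$ for every dominant weight $\lambda$, uniformly for $t$ in the maximal torus and $u$ in the maximal unipotent subgroup. Taking $y$ in a Siegel set, we deduce that for every $M$
\[
|\varphi'(uy)|\ll\bigl(\|y\|\min(1,\delta(y))\bigr)^{-M}.
\]
On $\delta(y)\le1$ we fix a large $M$ and then take $\re s$ large. On $\delta(y)\ge1$ we take $M$ large in terms of $s$. This gives absolute convergence at every stage, and completes the proof of Theorem~\ref{unfold}. All the bounds above are continuous seminorms in the data. \qed

\section{The unramified computation}\label{local}

In this section $F$ is a $p$-adic field of odd residual characteristic, with integers $\cO$, uniformizer $\varpi$ and residue field of order $q$. The character $\psi$ is unramified and all forms are unimodular. We write $\zeta(s)=(1-q^{-s})^{-1}$, and $\one$ denotes the characteristic function of the integral points of a space. The standard spherical vector of any Weil representation is denoted by $\Phi^0$.

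Let $\sigma$ and $\pi$ be admissible representations of $G_k$ and $G_a$ whose $\bK$-fixed subspaces are lines $\mathbb C\phi^0$ and $\mathbb C\varphi^0$. They need not be irreducible. Let $l$ be a $J_k$-invariant linear form on $\sigma\otimes\pi\otimes\nu_k$. We assume that $l$ is \emph{moderate}, meaning that
\[
l(\sigma(g)\phi,\pi(g')\varphi,\nu_k(j)\Phi)\ll_{\phi,\varphi,\Phi}(\|g\|\,\|g'\|\,\|j\|)^M
\]
for some fixed $M$. Put $l^0=l(\phi^0,\varphi^0,\Phi^0)$.

\begin{theorem}\label{unram}
Let $\tau$ be unitary, generic and unramified. There is a spherical section with $f^0_{\cW,s}(1)=\phi^0$, and for $\re s\gg0$,
\[
\cZ(l,s):=\int_{R\backslash J_0}l\bigl(f^0_{\cW,s}(j),\pi(j)\varphi^0,\ev\nu_0(j)\Phi^0\bigr)\,dj=\frac{L(s+\frac12,\pi\times\tau)}{d(s)}\;l^0 .
\]
\end{theorem}

\subsection{Support of the integrand}

\begin{lemma}\label{support}
Let $\varphi\in\pi$ and $\Phi$ be fixed by the principal congruence subgroups of $G_a$ and of the Heisenberg group, modulo an ideal of norm $M\ge q$. If $l(\,\cdot\,,\pi(j)\varphi,\ev\nu_0(j)\Phi)\ne0$, then $\delta(j)\le M^c$, and $Rj$ has a representative of norm at most $M^c\delta(j)^{-c}$.
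\end{lemma}

\begin{proof}
For $u\in N_{X^*}$ we have $\delta(u)\le1$ and $\|u\|\le\delta(u)^{-c}$. This settles the case $a\ge k$, where $R\backslash J_0=N_{X^*}$.

Let $0\le a<k$. By the Iwasawa decomposition we may take $j=gu\kappa$, where $g=(g_i)\in\prod_{a<i\le k}\GL(V_i^*)$, $u\in U\cap N_{X^*}$ and $\kappa\in\bK\subset G_a$. The representation $\nu_k$ is scalar on $\Hom(V_i^*,V_{i+1}^*)$ and on $V_{a+1}^*\cdot V_{a+1}^*$. Translating $\varphi$ by small elements of these groups shows that $g_i^{-1}g_{i+1}$ and the form $g_{a+1}^*T$ have entries at most $M$. Hence $|\det g_i|\le M^c$ for all $i$. Now $\delta(j)=\delta(u)\prod|\det g_i|$ gives the required bounds for $\delta(j)$, $\|u\|$ and $|\det g_i|^{-1}$. Finally the support of $\Phi$ bounds the entries of $g_{a+1}$ by $(M\|u\|)^c$, and this bounds those of every $g_i$.

Let $a<0$. Take $j=gx\kappa$ with $g\in\prod_{1\le i\le k}\GL(V_i^*)$ and $x=(x_i)\in\Hom(X,Z)$. The support of $\Phi$ bounds $x_{a+1}$. Once the rows before $x_i$ are bounded, we absorb them into $\varphi$. Translation by $y\in\Hom(V_{i-1}^*,X)$ then produces the factor $\psi(\pm\tr x_iy)$, which bounds $x_i$. After the last row, the same argument bounds the entries of $g_1$ and of each $g_i^{-1}g_{i+1}$. Since $\delta(j)=\prod|\det g_i|$, the lemma follows.
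\end{proof}

Thus $\cZ(l,s)$ converges absolutely for $\re s\gg0$. It is a Laurent series in $q^{-s}$, each coefficient being an integral over a compact set independent of $\tau$. For unramified data and $a<0$, the last paragraph of the proof shows that $x$ and $g$ are integral on the support.

\subsection{Spherical matrix coefficients of the Weil representation}
For a quadratic space $Q$ put
\[
\Xi_Q(g)=\langle\omega_{Q,W}(g)\Phi^0,\Phi^0\rangle .
\]
This function is bi-$\bK$-invariant, with $|\Xi_Q(g)|\le\|g\|^{-\dim Q/2}$ and $\Xi_Q(g^{-1})=\Xi_{-Q}(g)$. We always take $\dim Q$ large. The integrals below then converge absolutely after any given moderate functional is applied to them.

Let $\vol(Q)=|\mathrm{SO}(Q)(\mathbb F_q)|\,q^{-\dim\mathrm{SO}(Q)}$. If $\dim Q=2z$, then
\begin{equation}\label{volume}
\vol(Q)^{-1}=\prod_{0<i<z}\zeta(2i)\times\begin{cases}L(z,\mu_Q),&\dim Q\text{ even},\\1,&\dim Q\text{ odd}.\end{cases}
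\end{equation}
Let $B$ be an isotropic space of dimension $p$, and let $\beta$ be a symmetric form on it. By Weil \cite{We}, integration over the group $B\cdot B$ against the inverse of the character defined by $\beta$ turns an integral over $x\in\Hom(B,Q)$ into an integral over the injective $x$ with $x^*Q=\beta$, with the fibre measure. Witt's theorem and Hensel's lemma give the following two descriptions.
\begin{enumerate}
\item[(A)] If $Q=\beta\oplus Q'$, the integral points of the fibre form one $\mathrm O(Q)(\cO)$-orbit. Its measure is $\vol(Q)/\vol(Q')$.
\item[(B)] If $\beta=0$ and $Q=\HH^p\oplus Q'$, write $x=\kappa x_0y$, with $x_0$ a fixed primitive isotropic embedding, $\kappa\in\mathrm O(Q)(\cO)$ and $y\in\GL(B)$. The measure is $\frac{\vol(Q)}{\vol(Q')}|\det y|^{\dim Q-p-1}d\kappa\,dy$.
\end{enumerate}

For a representation $\Pi$ as in \S\ref{eis}, and $\dim Q=2z\equiv e(\Pi)\pmod 2$, define
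\[
\Lambda(\Pi,Q)=L\bigl(z,\Pi\times\gamma^{e(\Pi)}\mu_Q\bigr)\prod_{0<i<z}\zeta(2i).
\]
The next lemma is the unramified identity of the classical doubling method, in the form given by Li \cite{Li2}. We include a proof in order to fix the normalizations.

\begin{lemma}\label{satake}
Let $\Pi$ be a representation of $\Mp_{2p}$. Then $\int\Xi_{Q\oplus\HH^p}(g)\Pi(g)\,dg$ acts on the spherical line by the scalar $\vol(Q\oplus\HH^p)\Lambda(\Pi,Q)$.
\end{lemma}

\begin{proof}
By \eqref{mixed} and (B), the integral of $\Xi_{Q\oplus\HH^p}(ug)$ over the Siegel radical, for $g\in\GL_p$, is
\[
\frac{\vol(Q\oplus\HH^p)}{\vol(Q)}\,\mu_Q(g)|\det g|^{z+p}\int_{\GL_p}\one(y)\one(yg)|\det y|^{2z+p-1}dy .
\]
The eigenvalue is the integral of this against $\gamma^{e(\Pi)}|\det|^{-(p+1)/2}$ times the spherical function of $\varrho$. Substituting $g=y^{-1}y'$ splits it into two unramified Godement--Jacquet integrals. With $\chi'=\gamma^{e(\Pi)}\mu_Q$, their values are $L(z,\varrho\otimes\chi')$ and $L(z,\varrho^\vee\otimes\chi')$. Now apply \eqref{volume}.
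\end{proof}

Our main local identity is the following. It is an explicit unramified form of the way in which theta correspondence transforms generalized Whittaker models; compare Gomez and Zhu \cite{GZ}.

\begin{lemma}\label{key}
In the notation of \S\ref{FJ}, let $U=U(B_1,\dots,B_b)$ with $b\ge1$, and let $Q=Q'\oplus T\oplus\HH^{(b-1)m}$. For $g_i\in\GL(B_i)$ and $h\in\Sp(W')$, the integral
\[
\int_U\Xi_Q(ug_1\cdots g_bh)\,\nu(u)^{-1}\Phi^0\,du
\]
vanishes unless $g_2,\dots,g_b\in\GL_m(\cO)$. In that case it equals
\[
\frac{\vol(Q)}{\vol(Q')}\,\one(g_1)\mu_Q(g_1)|\det g_1|^{\dim Q/2}\;\Xi_{Q'}(h)\,\nu(h)\Phi^0 .
\]
\end{lemma}

\begin{proof}
Write $W=B_1\oplus W''\oplus B_1^*$. For $u\in N_{B_1}$ and $h''\in\Sp(W'')$, formulas \eqref{mixed} give
\begin{equation}\label{coefficient}
\Xi_Q(ug_1h'')=\mu_Q(g_1)|\det g_1|^{\dim Q/2}\int_{\Hom(B_1,Q)}\one(x)\one(xg_1)\,\langle\omega_{Q,W''}((x_*u)h'')\Phi^0,\Phi^0\rangle\,dx .
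\end{equation}

Suppose $b=1$. Integration over $B_1\cdot B_1$ imposes $x^*Q=T$. By (A) we may take $x$ to be the inclusion of $T$, at the cost of the factor $\vol(Q)/\vol(Q')$. Then $\one(xg_1)=\one(g_1)$, and the matrix coefficient equals $\Xi_{Q'}(h)\langle\nu(uh)\Phi^0,\Phi^0\rangle$. The orthogonality relations for the Heisenberg group give
\[
\int_{V\otimes W'}\langle\nu(h)\Phi^0,\nu(u)^{-1}\Phi^0\rangle\,\nu(u)^{-1}\Phi^0\,du=\nu(h)\Phi^0 ,
\]
which proves this case.

Suppose $b\ge2$, and write $Q=\HH^m\oplus Q''$. On $N_{B_1}$ the representation $\nu$ is the character $\psi(\tr w\iota)$. Here $w\in\Hom(W'',B_1)$ is the image of $u$, and $\iota:B_1\to B_2\subset W''$ is the identification. Integration over $B_1\cdot B_1$ imposes $x^*Q=0$, and by (B) we may write $x=x_0y$ with $y$ integral. Realize $\omega_{\HH^m,W''}$ on functions on $\Hom(B_1,W'')$, where $\Sp(W'')$ acts linearly. The matrix coefficient in \eqref{coefficient} becomes
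\[
\Xi_{Q''}(h'')\int_{\Hom(B_1,W'')}\psi(\tr yw\alpha)\,\one(\alpha)\one(h''^{-1}\alpha)\,d\alpha .
\]
By Fourier inversion, its integral over $w$ against $\psi(-\tr w\iota)$ is
\[
\Xi_{Q''}(h'')\,|\det y|^{-\dim W''}\,\one(\iota y^{-1})\one(h''^{-1}\iota y^{-1}).
\]
Since $\iota$ is primitive, this forces $y\in\GL_m(\cO)$. Therefore
\[
\int_{N_{B_1}}\Xi_Q(ug_1h'')\nu(u)^{-1}du=\frac{\vol(Q)}{\vol(Q'')}\,\one(g_1)\mu_Q(g_1)|\det g_1|^{\dim Q/2}\,\one(h''^{-1}\iota)\,\Xi_{Q''}(h'').
\]
Take $h''=u'g_2\cdots g_bh$ with $u'\in U(B_2,\dots,B_b)$. Then $\one(h''^{-1}\iota)=\one(g_2^{-1})$. By induction on $b$, the integral over $u'$ is known and contains the factor $\one(g_2)$. Thus $g_2\in\GL_m(\cO)$, and the formula follows.
\end{proof}

\subsection{The case $k=1$}

\begin{proposition}\label{kone}
Let $k=1$, and let $\eta=\tau\otimes\chi$ be any unramified character. Wherever the integral converges absolutely,
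\[
\cZ(l,s)=\frac{L(s+\frac12,\pi\times\eta\chi)}{L(s+\frac{m+1}2,\sigma\times\eta)}\prod_{\substack{1\le p\le m\\ p+e(\pi)\ \mathrm{odd}}}L(2s+p,\eta^2)^{-1}\cdot l^0 .
\]
\end{proposition}

\begin{proof}
Both sides are Laurent series in $\eta(\varpi)q^{-s}$, with finite principal parts and convergent near $0$. It is therefore enough to treat $\eta=1$ and a sequence of values of $s$ tending to $+\infty$. Let $Q_0$ be the sum of $T\oplus\langle1\rangle^{e(\sigma)}$ and a large number of hyperbolic planes, and put
\[
2s+1=\dim Q_0,\qquad Q_1=T\oplus(-Q_0).
\]
By \eqref{chi}, $\gamma^{e(\pi)}\mu_{Q_0}=\chi$ and $\gamma^{e(\sigma)}\mu_{Q_1}=1$. The assertion then reads
\begin{equation}\label{goal}
\Lambda(\sigma,Q_1)\,\cZ(l,s)=\Lambda(\pi,Q_0)\,l^0 .
\end{equation}

\emph{The case $a\le0$.} Put $b=1-a$, so that $n=r+bm$. Write $j=gx\kappa$ as in Lemma~\ref{support}, with $x=0$ if $a=0$. The measure is $|\det g|^{-(2r+m+1)+am}\,dx\,dg\,d\kappa$, and $x$ and $g$ are integral on the support. The section and the Weil representation together contribute $\mu_{Q_0}(g)|\det g|^{s+(2r+m+1)/2+m/2}$. Hence
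\begin{equation}\label{hecke}
\cZ(l,s)=\int_{\GL(V_1^*)}\one(g)\mu_{Q_0}(g)|\det g|^{s-n+m-\frac12}\,l(\phi^0,\pi(g)\varphi^0,\Phi^0)\,dg .
\end{equation}
Let $Q=Q_0\oplus\HH^n$. Then $Q=Q'\oplus T\oplus\HH^{(b-1)m}$ with $-Q'=Q_1\oplus\HH^r$. Following the idea of \cite{PSR}, we compute
\[
\int_{G_a}\Xi_Q(g)\,l(\phi^0,\pi(g)\varphi^0,\Phi^0)\,dg
\]
in two ways. By Lemma~\ref{satake} it is $\vol(Q)\Lambda(\pi,Q_0)l^0$.

Alternatively, use the Iwasawa decomposition for the flag defining $J_1$. The invariance of $l$ moves the unipotent variable onto $\Phi^0$, so Lemma~\ref{key} applies. The modulus character contributes $|\det g_1|^{-(2n-m+1)}$. The resulting exponent $\frac12\dim Q-(2n-m+1)$ is the one in \eqref{hecke}. The remaining variable $h\in G_1$ acts on both $\pi$ and $\nu_1$, and invariance replaces this action by $\sigma(h)^{-1}$. By Lemma~\ref{satake} for $-Q'$, the integral over $h$ gives $\vol(Q')\Lambda(\sigma,Q_1)$. The total is $\vol(Q)\Lambda(\sigma,Q_1)\cZ(l,s)$, which proves \eqref{goal}.

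\emph{The case $a\ge1$.} Now $r=n+(a-1)m$ and
\[
\cZ(l,s)=\int_{N_{V_1}}l(f_s^0(u),\varphi^0,\nu_0(u)\Phi^0)\,du .
\]
Let $Q=Q_1\oplus\HH^r$. Then $Q=Q'\oplus T\oplus\HH^{(a-1)m}$ with $-Q'=Q_0\oplus\HH^n$. We first express $f_s^0$ as a convolution; a similar identity is used by Murase and Sugano \cite{MS2}. In the mixed model of $\omega_{Q,W_0}$ for $X=V_1^*$, put
\[
f'(g)=\int_{G_1}\bigl\langle\omega_{Q,W_1}(h)\Phi^0,\ (\omega_{Q,W_0}(g)\Phi^0)(0)\bigr\rangle\,\sigma(h)\phi^0\,dh .
\]
By \eqref{mixed}, this function transforms under $P$ by $\mu_Q^{-1}|\det|^{\dim Q/2}\otimes\sigma$. We have $\mu_Q^{-1}=\gamma^{e(\sigma)}$ and $\frac12\dim Q=s+\frac12(2r+m+1)$. So $f'$ is a spherical vector of $I(s)$, and Lemma~\ref{satake} gives $f'=\vol(Q)\Lambda(\sigma,Q_1)f_s^0$.

Evaluation at $0$ in the model for $V_1^*$ is integration over $\Hom(V_1,Q)$ in the model for $V_1$. Hence for $g=u\in N_{V_1}$ the bracket above equals $\Xi_Q(u^{-1}h)$. It follows that
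\[
\vol(Q)\Lambda(\sigma,Q_1)\cZ(l,s)=\int_{N_{V_1}}\int_{G_1}\Xi_Q(uh)\,l(\sigma(h)\phi^0,\varphi^0,\nu_0(u)^{-1}\Phi^0)\,dh\,du .
\]
Apply the Iwasawa decomposition in $G_1$ for the flag defining $J_1$, and move its unipotent variable onto $\Phi^0$. That variable combines with $u$ to run over $U(V_1,\dots,V_a)$. Lemma~\ref{key}, with $g_1=1$, turns the right-hand side into
\[
\frac{\vol(Q)}{\vol(Q')}\int_{G_a}\Xi_{Q'}(h)\,l(\sigma(h)\phi^0,\varphi^0,\nu_1(h)\Phi^0)\,dh
=\frac{\vol(Q)}{\vol(Q')}\int_{G_a}\Xi_{-Q'}(h)\,l(\phi^0,\pi(h)\varphi^0,\Phi^0)\,dh .
\]
By Lemma~\ref{satake} this is $\vol(Q)\Lambda(\pi,Q_0)l^0$, which again proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{unram}}
The reduction to $k=1$ is modelled on the multiplicativity argument of \cite{JPSS}. For $t\in(\mathbb C^\times)^k$, let $\cW_t$ be the function on $\GL(X)$ obtained by applying the Jacquet integral of \S\ref{speh} to the translates of the normalized spherical vector. Let $\cZ_t(l,s)$ be the local integral formed with $\cW_t$. Assume for now that all $|t_i/t_{i+1}|$ are small. Put $\sigma_k=\sigma$ and
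\[
\sigma_{i-1}=\Ind_{P_{V_i^*}}^{G_{i-1}}\bigl(\gamma^{e(\sigma)}(\eta_i\circ\det)|\det|^s\otimes\sigma_i\bigr),\qquad 1\le i\le k .
\]
We regard the vectors of $\sigma_i$ as $\sigma$-valued functions on $G_i$. Let $R_i=J_i\cap\dots\cap J_k$, and define
\[
l_i(f,\varphi,\Phi)=\int_{R_i\backslash J_i}l\bigl(f(j),\pi(j)\varphi,\ev\nu_i(j)\Phi\bigr)\,dj,\qquad f\in\sigma_i ,
\]
where $\ev$ refers to the part of the tower between $i$ and $k$.

Integrate first over $N_\Delta\cap G_i$. This Jacquet integral converges absolutely, with a majorant $O(\|j\|^c\delta(j)^{\re s})$. Lemma~\ref{support}, applied to the same part of the tower, then shows that $l_i$ converges absolutely for $\re s\gg0$. The bounds in that lemma are polynomial in the level, so $l_i$ is a moderate $J_i$-invariant form on $\sigma_i\otimes\pi\otimes\nu_i$. Writing $l_i^0$ for its spherical value, we have $l_k^0=l^0$ and $l_0^0=\cZ_t(l,s)$.

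Next we note that $J_i=R_i(J_i\cap J_{i-1})$. For $i\le a+1$ this holds because $J_i\subset J_{i-1}$. For $i>a+1$, the group $J_i$ is the product of $\Hom(V_{a+1}^*\oplus\dots\oplus V_{i-1}^*,V_i^*)\subset R_i$ and $J_i\cap J_{i-1}$. Hence $R_{i-1}\backslash(J_i\cap J_{i-1})=R_i\backslash J_i$, and Fubini's theorem gives
\[
l_{i-1}(f,\varphi,\Phi)=\int_{(J_i\cap J_{i-1})\backslash J_{i-1}}l_i\bigl(f(j),\pi(j)\varphi,\ev\nu_{i-1}(j)\Phi\bigr)\,dj,
\]
where $f$ is now viewed as $\sigma_i$-valued. On spherical vectors this is the integral of Proposition~\ref{kone} for $(\sigma_i,\pi,\eta_i,l_i)$. The Satake parameter of $\sigma_i$ gives
\[
\frac{L(s+\frac{m+1}2,\sigma\times\eta_i)}{L(s+\frac{m+1}2,\sigma_i\times\eta_i)}=\prod_{i'>i}\prod_{p=1}^m(1-t_it_{i'}q^{-2s-p})(1-t_it_{i'}^{-1}q^{-p}).
\]
Multiply the $k$ resulting identities. The factors containing $t_it_{i'}$ form $\prod_pL(2s+p,\tau,\wedge^2)^{-1}$. When $p+e(\pi)$ is odd, the factors $L(2s+p,\eta_i^2)^{-1}$ change $\wedge^2$ into $\mathrm{Sym}^2$. Thus
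\begin{equation}\label{general}
\cZ_t(l,s)=C(t)\,\frac{L(s+\frac12,\pi\times\tau)}{d(s)}\,l^0,\qquad C(t)=\prod_{i<i'}\prod_{p=1}^m(1-t_it_{i'}^{-1}q^{-p}),
\end{equation}
where $\tau\otimes\chi$ has Satake parameter $t$.

By Lemma~\ref{support}, each coefficient of the series $\cZ_t(l,s)$ is a fixed finite linear combination of values of $\cW_t$. It is therefore holomorphic in $t$, and \eqref{general} holds for every $t$. Apply \eqref{general} with $n=r=0$ and $l^0=1$. The integral is then over $N_{X^*}$, and its constant term in $q^{-s}$ comes from $N_{X^*}(\cO)$. This shows that $\cW_t(1)=C(t)$.

For unitary generic $\tau$ we have $q^{-1/2}<|t_i|<q^{1/2}$, so $C(t)\ne0$. Dividing \eqref{general} by $C(t)$ proves the theorem. \qed

\section{Non-vanishing at the ramified and archimedean places}\label{ramified}

We return to the number field. The period need not factor, so we treat all places of $S$ at once. In this section groups stand for their $F_S$-points, and all vectors are unramified outside $S$. By \S\ref{convergence}, for $\re s\gg0$ the form $\cZ_S$ extends to the completed tensor product $I(s)\hat\otimes\pi\hat\otimes\nu_0$.

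\begin{proposition}\label{nonvanishing}
Assume that \eqref{period} is non-zero, and let $s_0\in\mathbb C$. There is a holomorphic family $\mathbf t_s\in I(s)\hat\otimes\pi\hat\otimes\nu_0$ such that $\cZ_S(\mathbf t_s)$ is entire and non-zero at $s_0$.
\end{proposition}

\begin{proof}
On $\mathcal V=\Delta\hat\otimes\sigma\hat\otimes\pi\hat\otimes\nu_0$ consider the continuous linear form
\[
\ell(\alpha\otimes\phi\otimes\varphi\otimes\Phi)=\cW(\alpha)\,\cP_T(\phi,\varphi,\ev\Phi).
\]
It is non-zero, by the hypothesis, by \S\ref{speh} and by the first assertion of Theorem~\ref{unram}. Let $J_P$ be the inverse image of $P$ in $J_0$. It acts diagonally on $\mathcal V$, through the inducing representation at $s_0$ on the first two factors. The form $\ell$ is invariant under $R$.

The group $N_{X^*}$ lies in $J_0$, and $J_PN_{X^*}$ is open and dense there. Take $\beta\in C_c^\infty(N_{X^*})$ with integral one, and take $t\in\mathcal V$. Let $\mathbf t_s$ be the $\mathcal V$-valued section supported on $PN_{X^*}$ with
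\[
\mathbf t_s(u)=\beta(u)\bigl(1\otimes1\otimes\pi(u)^{-1}\otimes\nu_0(u)^{-1}\bigr)t,\qquad u\in N_{X^*}.
\]
Then, for a positive smooth measure independent of $s$,
\begin{equation}\label{reduced}
\cZ_S(\mathbf t_s)=\int_{R\backslash J_P}\ell(yt)\,\delta(y)^{s-s_0}\,dy .
\end{equation}
If $a\ge k$, then $J_P=R$ and any $t$ with $\ell(t)\ne0$ will do.

Let $a<k$. Let $D_a\subset\GL(Y)$ be the subgroup fixing $Z$ pointwise. For $a<i\le k$, let $D_i$ consist of the elements of $D_{i-1}$ which preserve $Y_{i+1}$ and act trivially on $Y_i/Y_{i+1}$. Then $D_k=D_a\cap N_\Delta$ and $R\backslash J_P=D_k\backslash D_a$. For $y\in D_{i-1}$, let $\row_i(y)$ be the composite
\[
X\cap Y_i\xrightarrow{\ y\ }Y_i\longrightarrow V_i^*=V .
\]
This identifies $D_i\backslash D_{i-1}$ with an open subset of $\Hom(X\cap Y_i,V)$.

We let the dual space $\Hom(V,X\cap Y_i)$ act on a single factor of $\mathcal V$. For $i=a+1$ it acts on $\nu_0$, as the subgroup $V\otimes(X\cap Y)$ of the Heisenberg group. For $i>a+1$ it acts on $\pi$, as the subgroup $\Hom(V_{i-1}^*,X\cap Y_i)$ of $G_a$. With a suitable choice of sign in this action, \eqref{mixed} and the equivariance of $\cP_T$ give
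\[
\ell(yxt)=\psi(\tr\row_i(y)x)\,\ell(yt),\qquad y\in D_{i-1},\ x\in\Hom(V,X\cap Y_i).
\]

Choose a smooth local section $\varsigma_i$ of $\row_i$ through the identity. Choose a smooth function $\beta_i\ge0$ which is compactly supported in the domain of $\varsigma_i$ and positive at $\row_i(1)$. Start from $t_k$ with $\ell(t_k)=1$, and define successively
\[
t_{i-1}=\int x\Bigl(\int\beta_i(\xi)\psi(-\tr\xi x)\,\varsigma_i(\xi)^{-1}t_i\,d\xi\Bigr)dx .
\]
The inner integral is a $\mathcal V$-valued Schwartz function of $x$, so the outer one converges by moderate growth. Fourier inversion gives, for $y\in D_{i-1}$ and $\xi=\row_i(y)$,
\[
\ell(yt_{i-1})=\beta_i(\xi)\,\ell\bigl(y\varsigma_i(\xi)^{-1}t_i\bigr),\qquad y\varsigma_i(\xi)^{-1}\in D_i .
\]
By descending induction, $y\mapsto\ell(yt_a)$ is non-negative, positive at $1$, and compactly supported on $D_k\backslash D_a$. With $t=t_a$, the integral \eqref{reduced} is entire and positive at $s_0$.
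\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
Let $\re s\gg0$. For a finite set $\Omega\supset S$, let $\cZ_\Omega$ be the integral \eqref{unfolded} over $F_\Omega$. By Theorem~\ref{unfold}, $\cZ=\lim_\Omega\cZ_\Omega$.

Let $v\notin\Omega$ and fix $j\in J_0(F_\Omega)$. The three arguments of $\cP_T$ in \eqref{unfolded} are spherical at $v$. Varying only their components at $v$ defines a $J_k(F_v)$-invariant form $l$. It is moderate, because $\varphi$ decreases rapidly and the other two factors have uniform moderate growth. By the local uniqueness in \S\ref{speh}, the dependence of $f_{\cW,s}$ on the variable at $v$ is given by $f^0_{\cW,s}$. The integral over that variable is therefore $\cZ(l,s)$. Theorem~\ref{unram} is an identity of series in $q_v^{-s}$, so it holds wherever that integral converges absolutely. We obtain
\[
\cZ_{\Omega\cup\{v\}}=\frac{L(s+\frac12,\pi_v\times\tau_v)}{d_v(s)}\,\cZ_\Omega .
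\]
Passing to the limit proves \eqref{mainformula} for $\re s\gg0$. By \S\ref{eis}, this identity continues $\cZ_S$ to a meromorphic family of continuous forms on the completed tensor product.

Now assume that the period is non-zero. Suppose that $\cZ_S(f_s,\varphi,\Phi)$ had a zero at $s_0$ for all $f_s,\varphi,\Phi$. By continuity of the Laurent coefficients, so would $\cZ_S(\mathbf t_s)$, contrary to Proposition~\ref{nonvanishing}. Hence for some data $\cZ_S$ has a pole of order $p\ge0$ at $s_0$, with non-zero leading coefficient. Replacing $f_s$ by $(s-s_0)^pf_s$ makes it holomorphic and non-zero there.

Finally let $n\le r+km$, so that $a\ge0$ and $G_a\subset J_0$. Consider the vectors $\varphi$, unramified outside $S$, for which $\cZ_S$ has a zero at $s_0$ for all $f_s$ and $\Phi$. They form a closed proper $G_a(F_S)$-invariant subspace, which is zero because $\pi$ is irreducible. So $\varphi$ may be prescribed. \qed

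\subsection{Proofs of Theorems~\ref{app1} and~\ref{app2}}

\begin{proof}[Proof of Theorem~\ref{app1}]
Let $p$ be the order of the pole. Choose data for which $\cZ_S$ is holomorphic and non-zero at $s_0$, and multiply the section by $(s-s_0)^{p-1}$. By \eqref{mainformula}, $\cP_T(d^S(s)E(f_s),\varphi,\Phi)$ then has a non-zero residue at $s_0$. The residue commutes with $\cP_T$ by \S\ref{eis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{app2}]
By Theorem~\ref{main}, it suffices to show that $E(f_s)$ and $d^S(s)$ are holomorphic for $\re s>x+\frac{m-1}2$. The hypothesis implies that the global intertwining operator $M(z)$ for $\gamma^{e(\sigma)}(\tau\otimes\chi)|\det|^z\otimes\sigma$ is holomorphic for $\re z>x$.

For $E(f_s)$ we may assume that $f_s$ is $\bK$-finite. Let $E(z_1,\dots,z_m)$ denote an Eisenstein series with cuspidal data $(\tau\otimes\chi)|\det|^{z_i}$, $1\le i\le m$, and $\sigma$. By the construction of $\Delta$ as a residue, $E(f_s)$ is the restriction of
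\[
\prod_{i<m}(z_i-z_{i+1}-1)\,E(z_1,\dots,z_m)
\]
to the line $z_i=s+\frac{m+1}2-i$. In our range $\re z_i>x\ge\frac12$. Each intertwining operator in the constant term is a product of rank one operators with arguments $z_i$ and $z_i\pm z_{i'}$, $i<i'$, each occurring at most once. Those with argument $z_i$ are holomorphic by hypothesis. The others are operators for $\GL_{2k}$. By \cite{MW1} they are holomorphic when the argument has real part greater than $1$, and they have at most a simple pole at $1$. Hence the cuspidal constant terms of the displayed function are holomorphic near the line, and so is the function itself \cite[IV.1.9]{MW2}.

In $d^S(s)$, the factors $L^S(2s+p,\tau,\rho_{p+e(\pi)})$ converge absolutely, because $\re(2s+p)>2$. The remaining factor is $L^S(z,\sigma\times(\tau\otimes\chi))$ with $\re z>x+m$. Suppose that it has a pole at such a point $z_0$. After adding a non-negative integer to $z_0$, we may assume that it has no pole at $z_0+1$. By the Gindikin--Karpelevich formula, on vectors unramified outside $S$ the operator $M(z)$ equals
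\[
\frac{L^S(z,\sigma\times(\tau\otimes\chi))\,L^S(2z,\tau,\rho_{e(\sigma)})}{L^S(z+1,\sigma\times(\tau\otimes\chi))\,L^S(2z+1,\tau,\rho_{e(\sigma)})}\ \bigotimes_{v\in S}M_v(z).
\]
The two factors involving $\rho_{e(\sigma)}$ are absolutely convergent Euler products at $z_0$. No local intertwining operator vanishes identically at $z_0$, as one sees from sections supported in the open cell. So $M(z)$ has a pole at $z_0$, which is a contradiction.
\end{proof}

\end{document}
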